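# Strictly nef exterior powers of the tangent bundle and Fano manifolds of large pseudoindex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex projective manifold of dimension $n\ge\max\{4,(r-1)(r-2)\}$. We prove that if $\Lambda^rT_X$ is strictly nef, then $X$ is Fano of index at least $n+2-r$. This bound on the index is sharp. We classify such $X$ for $r=3$, $n\ge4$ and for $r=4$, $n\ge6$. The main step shows that on a Fano manifold of large pseudoindex, the pseudoindex divides the anticanonical degree of every rational curve. The recently proved integral Hodge conjecture for one-cycles then shows that the index equals the pseudoindex. For $r=3$ we also give a proof that avoids this recent result.

## 1. Introduction

We work over $\mathbb C$. A vector bundle is *strictly nef* if its tautological line bundle has positive degree on every curve. On a Fano manifold $X$, the *degree* of a curve $C$ means $-K_X\cdot C$. The *pseudoindex* $\iota$ is the least degree of a rational curve. The *index* is the largest integer dividing $K_X$ in $\operatorname{Pic}X$. We write $n$ for the dimension and $\rho$ for the Picard number.

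### Previous results

Li and Yang [LY] proved that $X\cong\mathbb P^n$ if $T_X$ is strictly nef, and that $X$ is $\mathbb P^n$ or a quadric $Q^n$ if $n>4$ and $\Lambda^2T_X$ is strictly nef. The best later results are as follows.

- Li, Ou and Yang [LOY] extended the second statement to $n\ge3$. They also proved that $X$ is rationally connected if some $\Lambda^rT_X$ is strictly nef.
- Watanabe [W1], building on Gachet [G], proved that $X$ is Fano if $\Lambda^rT_X$ is strictly nef for some $r<n$.
- Gachet [G] classified the cases $r=3,4$ when $\rho>1$. For $r=3$ and $\rho=1$, she left open whether the remaining examples are del Pezzo manifolds, and which del Pezzo manifolds occur.

Fano manifolds with $\iota\ge n$ are projective spaces or quadrics, by Cho–Miyaoka–Shepherd-Barron, Miyaoka and Dedieu–Höring [CMS, Mi, DH]. For $\iota=n-1$ and $\iota=n-2$, Watanabe [W2] treats $\rho>1$ and records the general classification as open.

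### New results

**Theorem A.** *Let $X$ be a projective manifold of dimension $n\ge\max\{4,(r-1)(r-2)\}$, where $r\ge1$. If $\Lambda^rT_X$ is strictly nef, then $X$ is Fano of index at least $n+2-r$. Conversely, if $-K_X=iH$ with $H$ very ample and $i\ge n+2-r$, then $\Lambda^rT_X$ is ample.*

By the Kobayashi–Ochiai theorem, the cases $r=1,2$ are the Li–Yang characterizations. For every $r$, smooth hypersurfaces of degree $r$ attain the bound on the index.

**Theorem B.**

1. *For $n\ge4$, the bundle $\Lambda^3T_X$ is strictly nef if and only if $X$ is one of the following:*
   - *$\mathbb P^n$, $Q^n$, a cubic hypersurface, or a complete intersection of two quadrics;*
   - *a linear section of $\mathrm{Gr}(2,5)\subset\mathbb P^9$, with $4\le n\le6$;*
   - *$\mathbb P^2\times\mathbb P^2$, or a double cover of $\mathbb P^4$ branched along a quartic.*
2. *For $n\ge6$, the bundle $\Lambda^4T_X$ is strictly nef if and only if $X$ is $\mathbb P^n$, $Q^n$, a del Pezzo manifold of degree at least $2$, or a Mukai manifold with $-K_X=(n-2)H$ and $H$ very ample.*

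*In all these cases the bundle is ample.*

Both theorems rest on a result about Fano manifolds.

**Theorem C.** *Let $c\ge2$, and let $X$ be a Fano manifold of dimension $n\ge\max\{4,c(c-1)\}$ with $\iota\ge n+1-c$. Then:*

1. *the degree of every rational curve on $X$ is divisible by $\iota$;*
2. *the index of $X$ equals $\iota$.*

In particular, pseudoindex $n-1$ characterizes del Pezzo manifolds for $n\ge4$, and pseudoindex $n-2$ characterizes Mukai manifolds for $n\ge6$. We do not claim that the bound on $n$ is optimal.

### Use of a recent result

To pass from C(1) to C(2) we use the following theorem.

**(IHC)** *If $X$ is a rationally connected complex projective manifold, then $H_2(X,\mathbb Z)$ is generated by classes of rational curves.*

For Fano fourfolds this follows from Höring–Voisin [HV] and Tian–Zong [TZ]. In general it is proved in the December 2026 preprints [I1, I2]. Theorems A, B(2) and C(2) use these preprints. Theorem C(1) does not. Section 6, which is not needed elsewhere, makes Theorem B(1) independent of them too.

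## 2. Standard facts

Let $X$ be Fano. We use the following facts from [K, Chapters II, IV, V]. A *family* is an irreducible component $\mathcal K$ of the normalized space of rational curves. It has a universal $\mathbb P^1$-bundle $\pi:\mathcal U\to\mathcal K$ and an evaluation map $\mu:\mathcal U\to X$. Call a rational curve *short* if its degree is less than $2\iota$.

**(F1)** Every component of $\operatorname{Hom}(\mathbb P^1,X)$ through a map of degree $d$ has dimension at least $d+n$. Hence a family of degree $d$ has dimension at least $d+n-3$. Every rational curve is numerically a sum of rational curves of degree at most $n+1$.

**(F2)** A family of short curves is projective, and $\mathcal U\times_{\mathcal K}\mathcal U\to X\times X$ has finite fibres off the diagonal. So if a closed irreducible $\mathcal H\subset\mathcal K$ sweeps out $Y\subset X$, then $\dim\mathcal H+2\le2\dim Y$.

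**(F3)** Some family of degree at most $n+1$ covers $X$. The members of a family through a general point of $X$ are free, and $\mu$ is smooth along free members. Two free curves glued at a point can be smoothed.

**(F4)** If $\rho=1$ and $\mathcal K$ is a projective covering family, then any two points are joined by a chain of members of $\mathcal K$ of bounded length.

## 3. Breaking a rational curve in half

Tian and Zong [TZ] used connectedness in spaces of polynomial maps to break curves on complete intersections. We combine a connectedness argument with the symmetry $t\mapsto1/t$.

**Proposition 3.1.** *Let $X$ be Fano, and let $f:\mathbb P^1\to X$ have degree $D$ with $n+3\le D<3\iota$. Then $X$ contains a rational curve of degree $D/2$.*

*Proof.* Embed $X$ by $-mK_X$, with affine cone $\widehat X$ in a vector space $W$. Put $k=mD$. A map of degree $D$ is given by a polynomial
$$P(t)=p_0+p_1t+\dots+p_kt^k,\qquad p_i\in W,$$
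with values in $\widehat X\setminus\{0\}$ and with $p_k\neq0$. Let $V$ be an irreducible component of the space of such polynomials that contains a lift of $f$. By (F1), $\dim V\ge D+n+1$. The connected group $\mathrm{GL}_2$ preserves $V$. In particular, so does the reversal $p_i\leftrightarrow p_{k-i}$.

Consider the map
$$\epsilon:V\to\widehat X\times\widehat X,\qquad P\mapsto(p_0,p_k).$$
Let $A$ be an irreducible component of a fibre, so $\dim A\ge D-n-1\ge2$. View $A$ in the affine space with coordinates $p_1,\dots,p_{k-1}$, and let $A_\infty$ be the part at infinity of its projective closure. It is a hyperplane section of an irreducible projective variety of dimension at least two, so it is nonempty and connected.

For $0<i<k$, let $\Lambda_i$ be the linear space at infinity where $p_j=0$ for all $j\ne i$. These spaces are pairwise disjoint.

**Claim.** Every point of $A_\infty$ lies in some $\Lambda_i$ for which $i/m$ is the degree of a rational curve.

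Choose an arc $P_s\in A$, meromorphic in $s$, that tends to the given point as $s\to0$. Its Newton polygon is the lower convex hull of the points $(i,\operatorname{ord}_sp_i)$. The polygon joins $(0,0)$ to $(k,0)$ and dips below the axis, so it has at least two edges. After a base change, its slopes are integers.

Consider an edge over $[i_1,i_2]$, lying on the line $y=\lambda x+\nu$. The family $s^{-\nu}P_s(s^{-\lambda}t)$ is holomorphic at $s=0$. Its value there has the form
$$t^{i_1}\,b(t)\,R(t),\qquad \deg b+\deg R=i_2-i_1,$$
where $b$ is a scalar polynomial with $b(0)\ne0$ and $R$ has no zeros. The polynomial $R$ defines a map $\mathbb P^1\to X$ of $\mathcal O(1)$-degree $\deg R$.

Resolve the indeterminacies of this family by blowing up points. Let $t_0$ be a root of $b$ of multiplicity $l$. Let $E$ and $F'$ be the parts over $(t_0,0)$ of the base divisor and of the special fibre. The divisor $E$ has degree $l$ on the original component of the special fibre and degree $0$ on the whole fibre. So $F'$ has $\mathcal O(1)$-degree $-E\cdot F'=l$. Its components are rational.

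It follows that $(i_2-i_1)/m$ is a nonempty sum of degrees of rational curves, so it is at least $\iota$. Since $D<3\iota$, the polygon has exactly two edges, each of length less than $2m\iota$. If its middle vertex lies over $i$, then $i/m$ is the degree of a single rational curve. Moreover $p_i$ has strictly smaller order than every other coefficient, so the limit lies in $\Lambda_i$. This proves the claim.

By connectedness, $A_\infty\subset\Lambda_i$ for a single $i=i(A)$. Since $V$ is irreducible, the components of the geometric generic fibre of $V\to\overline{\epsilon(V)}$ are Galois conjugate. The $\Lambda_i$ are defined over $\mathbb C$. Hence $i(A)$ has the same value $i$ for all components of all general fibres. The reversal sends general fibres to general fibres and sends $\Lambda_i$ to $\Lambda_{k-i}$. Therefore $i=k-i$, and $i/m=D/2$. ∎

The bound $n+3$ is sharp: the curves of class $(1,1)$ on $\mathbb P^2\times\mathbb P^3$ have degree $7=n+2$.

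## 4. Every family of short curves is covering

In this section $X$ satisfies the hypotheses of Theorem C and $\rho=1$. The hypotheses give $n\ge2c$, hence
$$2\iota\ge n+2.\tag{4.1}$$
So rational curves of degree at most $n+1$ are short. By (F3) we can fix a covering family $\mathcal K_0$ of short curves, of degree $d_0\ge n+1-c$. Call its members *lines*.

For closed $Y\subset X$, let $\operatorname{Loc}(Y)$ be the union of the lines meeting $Y$. It is closed. A *line vector* at $x$ is a vector $f'(0)$, where $f$ parametrizes a line and $f(0)=x$.

**Lemma 4.1.** *Let $j\ge1$, and let $g:S\to X$ be a morphism from an irreducible projective variety with $\dim S>jc$. Let $\omega:\Lambda^jg^*T_X\to\mathcal L$ be a homomorphism to a line bundle whose dual is nef. If $s\in S$ is isolated in its fibre, then $\omega_s(v_1\wedge\dots\wedge v_j)=0$ for all line vectors $v_1,\dots,v_j$ at $g(s)$.*

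*Proof.* Let $\mathcal I=\mathcal U_0\times_{\mathcal K_0}\mathcal U_0$, with evaluation maps $e_1,e_2$ to $X$. It is irreducible of dimension at least $2n-c$. Since $X$ is smooth, every component of
$$Z=\{(s',w_1,\dots,w_j)\in S\times\mathcal I^j:\ e_1(w_i)=g(s')\text{ for all }i\}$$
has dimension at least $\dim S+j(n-c)>jn$.

Choose $z\in Z$ over $s$ that represents the given pointed lines and satisfies $e_2(w_i)\ne g(s)$ for all $i$. The fibre through $z$ of the map $(e_2(w_i))_i:Z\to X^j$ contains an irreducible projective curve through $z$. Let $B$ be its normalization. The map $B\to X$ induced by $g$ is nonconstant. Otherwise $s'$ would be constant, and then every $w_i$ would be constant by (F2).

For each $i$ we get a ruled surface over $B$, mapping to $X$, with two distinct sections. The section $\Sigma_1$ maps by $g$, and $\Sigma_2$ is contracted. Let $F$ be a fibre and let $A$ be the pullback of $-K_X/d_0$. From $A\cdot F=1$ and $A\cdot\Sigma_2=0$ we get $A\equiv\Sigma_2-(\Sigma_2^2)F$. Since $(\Sigma_1-\Sigma_2)^2=0$,
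$$\Sigma_1^2=A\cdot\Sigma_1+\Sigma_1\cdot\Sigma_2>0.$$
So the relative tangent bundle along $\Sigma_1$ is a line bundle $T_i$ of positive degree on $B$. The composite
$$T_1\otimes\dots\otimes T_j\to\Lambda^jg^*T_X|_B\to\mathcal L|_B$$
therefore vanishes. Evaluating it over $z$ proves the lemma. ∎

**Lemma 4.2.** *Let $Y\subsetneq X$ be closed and irreducible, with $\operatorname{Loc}(Y)=X$. For general $y\in Y$, the line vectors at $y$ span $T_yX/T_yY$.*

*Proof.* On the space of parametrized free lines, the map $f\mapsto f(0)$ is smooth. So every component of $\{f:f(0)\in Y\}$ dominates $Y$. By hypothesis and (F3), one component dominates $X$ under $f\mapsto f(\infty)$. Let $f$ be a general point of it. Then $y=f(0)$ is general in $Y$.

Write $f^*T_X=E^+\oplus\mathcal O^{\oplus l}$ with $E^+$ ample. By generic smoothness, every vector at $f(\infty)$ is the value of a section of $f^*T_X$ whose value at $0$ lies in $T_yY$. Projecting to $\mathcal O^{\oplus l}$ gives $T_yY+E_0^+=T_yX$.

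The deformations of $f$ fixing $f(0)$ form a smooth space with tangent space $H^0(f^*T_X(-1))$. On this space, the differential of $f\mapsto f'(0)$ has image $E_0^+$. So the span of the line vectors at $y$ contains $E_0^+$. ∎

Let $\mathcal K$ be a family of short curves of degree $d$. Call a closed irreducible subset $\mathcal H\subset\mathcal K$ *full* if each of its members has a point at which the fibre of $\mu:\pi^{-1}(\mathcal H)\to X$ has dimension at least $d-2$. By (F1), $\mathcal K$ itself is full.

**Lemma 4.3.** *Let $\mathcal H$ be full, sweeping out a subvariety $Y$ of codimension $j\ge1$. If $\dim\mathcal H+2-\dim Y>jc$, then $\operatorname{Loc}(Y)\ne X$.*

*Proof.* Let $f$ parametrize a general member of $\mathcal H$. Let $E\subset f^*T_X$ be the subbundle that agrees generically with $f^*T_Y$. The parametrizations of members of $\mathcal H$ form a reduced subvariety of $\operatorname{Hom}(\mathbb P^1,Y)$, and its tangent vectors at $f$ are sections of $E$. By generic smoothness they generate $E$ generically, so $E$ is nef.

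By fullness, we can choose the point $0\in\mathbb P^1$ so that the parametrizations sending $0$ to $f(0)$ have dimension at least $d$ at $f$. Hence $\deg E=h^0(E(-1))\ge d$. Thus
$$a:=\deg(f^*T_X/E)\le0.$$

Take a general $y\in Y$, and let $M$ be a resolution of a component of the fibre of $\pi^{-1}(\mathcal H)\to Y$ over $y$. Let $S\to M$ be the induced $\mathbb P^1$-bundle, with evaluation map $g$. It has a section $\Sigma$ contracted to $y$. By (F2), $g$ is generically finite onto its image, and
$$\dim S=\dim\mathcal H+2-\dim Y>jc.$$

Over $g^{-1}(Y_{\rm reg})$, the determinant of the conormal bundle of $Y$ is a line subbundle of $g^*\Omega_X^j$. Extend it to a saturated subsheaf $\mathcal L^{-1}$ on $S$. This sheaf is reflexive of rank one, hence invertible. It is a subbundle outside codimension two, so $\mathcal L$ has degree $a$ on the fibres of $S\to M$. It is trivial on $\Sigma$, because $y\in Y_{\rm reg}$. These two facts give
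$$\mathcal L\equiv\tfrac ad\,g^*(-K_X),$$
so $\mathcal L^{-1}$ is nef.

By Lemma 4.1, for general $s\in S$ the line vectors at $g(s)$ do not span the normal space of $Y$. If $\operatorname{Loc}(Y)=X$, then $y$, and hence a general $g(s)$, lies in the dense open subset of $Y$ given by Lemma 4.2. This is a contradiction. ∎

**Proposition 4.4.** *Every family of short curves covers $X$.*

*Proof.* Suppose that a family $\mathcal K$ of short curves sweeps out $Y_0\ne X$. By (F1), $\dim\mathcal K+2\ge2n-c$.

First let $c=2$. Then $Y_0$ is a divisor by (F2), and $\dim\mathcal K+2-\dim Y_0\ge n-1>2$. Lemma 4.3 gives $\operatorname{Loc}(Y_0)\ne X$. This is impossible, because $Y_0$ is ample and so meets every line.

Now let $c\ge3$. Call a closed irreducible $V\subset X$ *bad* if $\operatorname{codim}V\le c-2$ and $\operatorname{Loc}(V)\ne X$. We claim:

$(*)$ If $\mathcal H$ is full, sweeps out $Y\ne X$, and has $\dim\mathcal H+2\ge2n-2c+3$, then $Y$ is bad.

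Indeed, (F2) gives $j:=\operatorname{codim}Y\le c-2$. Therefore
$$\dim\mathcal H+2-\dim Y-jc\ \ge\ n-2c+3-j(c-1)\ \ge\ n-c(c-1)+1\ >\ 0,$$
and Lemma 4.3 applies. In particular $Y_0$ is bad.

Let $V$ be bad, and let $Z$ be a component of $\mu^{-1}(V)\subset\mathcal U_0$. Then $\dim Z\ge\dim V+d_0-2$, so $\mathcal H=\pi(Z)$ is full. If its general member is not contained in $V$, then $Z\to\mathcal H$ is generically finite, and
$$\dim\mathcal H+2\ge\dim V+d_0\ge2n-2c+3.$$
The locus of $\mathcal H$ lies in $\operatorname{Loc}(V)\ne X$, so it is bad by $(*)$.

Thus $\operatorname{Loc}(V)$ is a finite union of bad subvarieties. By induction, every iterate $\operatorname{Loc}^k(Y_0)$ is a proper subset of $X$. This contradicts (F4). ∎

## 5. Proofs of the theorems

### Theorem C

If $\rho>1$, then (4.1) and the theorems of Wiśniewski [Wi] and Occhetta [O, Corollary 4.3] give $X\cong\mathbb P^{\iota-1}\times\mathbb P^{\iota-1}$. Both assertions hold in that case, so assume $\rho=1$.

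Suppose some short curve has degree greater than $\iota$, and let $d$ be the least such degree. By Proposition 4.4, a general point lies on free curves of degrees $\iota$ and $d$. Smoothing their union gives a map $\mathbb P^1\to X$ of degree $D=\iota+d$, and
$$n+3\le2\iota+1\le D<3\iota.$$
Proposition 3.1 gives a rational curve of degree $D/2$. This lies strictly between $\iota$ and $d$, a contradiction. So all short curves have degree $\iota$, and (F1) gives (1).

A Fano manifold is rationally connected and simply connected, and
$$\operatorname{Pic}X=H^2(X,\mathbb Z)=\operatorname{Hom}(H_2(X,\mathbb Z),\mathbb Z).$$
So (1) and (IHC) show that $\iota$ divides $K_X$. The index always divides $\iota$, which gives (2). ∎

### Theorem A

The bound on $n$ gives $r<n$, so $X$ is Fano by [W1]. Let $f$ parametrize a rational curve, and write $f^*T_X=\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_n$. As in [LY, G], strict nefness gives $a_{n-r+1}+\dots+a_n\ge1$. Hence $a_i\ge1$ for $i\le n-r+1$, and
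$$\deg f\ \ge\ n-r+1+\sum_{i\le n-r}(a_i-1).\tag{5.1}$$
Since $a_1\ge2$, we get $\iota\ge n+2-r$. Now apply Theorem C with $c=\max\{2,r-1\}$.

For the converse, embed $X\subset\mathbb P^N$ by $H$ and put $p=n-r$. Then $\Lambda^rT_X=\Omega_X^p(i)$ is a quotient of $\Omega^p_{\mathbb P^N}(i)|_X$. The latter is ample, because $\Omega^p_{\mathbb P^N}(p+1)$ is globally generated and $i\ge p+2$. ∎

### Theorem B

We use the classifications of Kobayashi–Ochiai, Fujita and Mukai (see [IP], together with [Me]). Write $-K_X=iH$, where $i$ is the index. If $i\ge n-1$ and $n\ge4$, or $i=n-2$ and $n\ge6$, then $H$ is very ample with four exceptions:

- $V_1=\{y^2=z^3+f_4(x)z+f_6(x)\}\subset\mathbb P(1^n,2,3)$, of index $n-1$;
- $V_2$, the double cover of $\mathbb P^n$ branched along a quartic, of index $n-1$;
- the double cover of $\mathbb P^n$ branched along a sextic, of index $n-2$;
- the double cover of $Q^n$ branched along a quartic section, of index $n-2$.

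The manifolds with $i\ge n-1$ and $H$ very ample are those in B(1) other than the double cover. By Theorem A, it remains to decide the four exceptions.

*Positive cases.* The manifold $V_2$ embeds in the total space of $\mathcal O_{\mathbb P^n}(2)$. With $p=n-r$, the bundle $\Lambda^rT_{V_2}=\Omega^p_{V_2}(n-1)$ is therefore a quotient of an extension of the pullbacks of $\Omega^{p-1}_{\mathbb P^n}(n-3)$ and $\Omega^p_{\mathbb P^n}(n-1)$. Both are ample when $r=4$, and also when $(r,n)=(3,4)$.

*The case $V_1$, $r=3$.* Choose $x\ne0$ with $f_4(x)=f_6(x)=0$. The curve $t\mapsto[x:t^2:t^3]$ has $H$-degree one and a cusp, so $a_1\ge3$. Then (5.1) would give $n-1\ge n$.

*The remaining cases.* These are $V_2$ with $r=3$, $n\ge5$, and the other three exceptions with $r=4$, $n\ge6$. In each case $n-r\ge2$, and an involution fixes pointwise a smooth divisor $B\in|bH|$. In the order of the list, $b=3,2,3,2$. The involution splits $T_X|_B=T_B\oplus\mathcal O_B(b)$.

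Each $B$ contains a rational curve of $H$-degree one. In the last three cases this holds because $B$ is a Fano complete intersection. For $V_1$, fix $(x_0,z_0)\in B=\{y=0\}$ and substitute
$$x=x_0+tx_1,\qquad z=z_0+tz_1+t^2z_2,$$
with $x_1$ in a complement of $\mathbb Cx_0$. This gives six weighted homogeneous equations in $n+1\ge7$ unknowns, so there is a nonzero solution. It has $x_1\ne0$, since otherwise $z$ would be constant.

On such a curve $a_1\ge b$ and $a_2\ge2$. So (5.1) would give $i\ge n-r+1+b$, which fails in each case. ∎

## 6. Theorem B(1) without the recent preprints

Let $\Lambda^3T_X$ be strictly nef and $n\ge4$. As above, $X$ is Fano with $\iota\ge n-1$. We show that its index is at least $n-1$ without using [I1, I2].

The case $\rho>1$ was treated in Section 5. The case $\iota\ge n$ follows from [CMS, DH], and the case $n=4$ from C(1) and [HV, TZ]. So assume $n\ge5$, $\rho=1$ and $\iota=n-1$.

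Fix a family $\mathcal K$ of degree $n-1$ and call its members lines. It covers $X$ by Proposition 4.4. Equality holds in (5.1), so every line is immersed, with normal bundle
$$N=\mathcal O(1)^{n-3}\oplus\mathcal O^2\quad\text{or}\quad N=\mathcal O(1)^{n-2}\oplus\mathcal O(-1).$$
Thus $\mathcal K$ is smooth of dimension $2n-4$, and the tangent map $\tau:\mathcal U\to\mathbb P(T_X)$ is a morphism. Here $\mathbb P$ denotes the space of one-dimensional subspaces.

Modulo the direction along the line, $d\tau$ at $z$ is the evaluation $H^0(N)\to N/N(-2z)$. This map is injective, with cokernel $H^1(N(-2z))$. So $\tau$ is unramified, with rank two normal bundle
$$N_\tau=\pi^*R^1\pi_*(\mathcal N\otimes\omega_\pi)\otimes\omega_\pi,\qquad\mathcal N=\mu^*T_X/T_\pi.\tag{6.1}$$
In particular $\mathbf D=\{(z_1,z_2):z_1\ne z_2,\ \tau(z_1)=\tau(z_2)\}$ is closed. Put $M_x=\mu^{-1}(x)$.

### 6.1. The tangent map is an embedding

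We use the Fulton–Hansen theorem [FH]: if irreducible projective varieties $Z_1,Z_2$ map finitely to $\mathbb P^k$ and $\dim Z_1+\dim Z_2>k$, then $Z_1\times_{\mathbb P^k}Z_2$ is connected.

**Step 1: $\mu$ has connected fibres.** Suppose not. Since $X$ is simply connected, the Stein factorization $X'\to X$ has a branch divisor. Let $y$ be a general point of it. Let $M$ be the fibre of $\mathcal U\to X'$ over a ramification point $y'$ above $y$.

The map $\mu$ is not smooth at any point of $M$, so these lines are non-free. The non-free lines sweep out a proper closed subset, which near $y$ is the branch divisor. Hence $\tau(M)$ lies in a hyperplane $\mathbb P^{n-2}$.

The components $M_i$ of $M$ have dimension at least $n-3$. If $M_i$ meets $M_j$, then Fulton–Hansen gives $M_i\times_{\mathbb P^{n-2}}M_j=M_i\cap M_j$, and this set has positive dimension. Its image meets every $\tau(M_l)$. So if $M_j$ also meets $M_l$, then $M_i$ meets $M_l$. Since $M$ is connected, all its components meet pairwise, and $\tau|_M$ is injective.

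On the other hand, take two distinct points of $X'$ near $y'$ over the same point of $X$. The images under $\tau$ of their fibres meet, because $2(n-3)\ge n-1$. In the limit we get a point of $\mathbf D$ in $M\times M$, a contradiction.

**Step 2: $\tau|_{M_x}$ is injective for general $x$.** The fibre $M_x$ is smooth and irreducible. Fulton–Hansen gives the assertion unless $n=5$ and the surface $\mathcal C_x=\tau(M_x)$ spans $\mathbb P^4$. Suppose that it fails in this case. The map $M_x\to\mathcal C_x$ is birational [HM], and the secant variety of $\mathcal C_x$ is $\mathbb P^4$.

Glue two general lines through $x$, and choose further points $x_1,x_2$, one on each. The two corresponding tangent planes of $\mathcal C_x$ span $\mathbb P^4$ by Terracini's lemma. So $H^1(T_X(-x_1-x_2))=0$ on the nodal curve. Neither tangent plane contains the direction of the other line. So the normal bundle of the nodal curve restricts to $\mathcal O(1)^3\oplus\mathcal O$ on each component, and its twist by $-2x_1-x_2$ has no sections.

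A general smoothing $f:C\to X$ therefore has
$$E:=f^*T_X\otimes T_C^{-1}=\mathcal O^3\oplus\mathcal O(-1)^2.$$
Let $w=df\in H^0(E)$. Since $f$ is very free and $\tau(\mathcal U)$ has codimension two, we may assume that $[w]$ never meets $\tau(\mathcal U)$, and that $w(t)$ is a general tangent vector of $X$ for general $t$.

Put $\mathcal U_C=\mathcal U\times_XC$. Let $T\subset\mathcal U_C\times_C\mathcal U_C$ consist of the pairs whose directions have the same projection from $[w]$. Let $\xi^{-1}\subset E$ be the first tautological line bundle on $T$. For $w_1\in\xi^{-1}$, there is a unique $w_2$ in the second tautological line with $w_1-w_2=\eta(w_1)w$. This defines $\eta\in H^0(T,\xi)$. Its zero set is the disjoint union of the diagonal $\Delta$ and the preimage of $\mathbf D$.

For general $t$, the fibre $T_t=M_{f(t)}\times_{\mathbb P^3}M_{f(t)}$ is connected. Its open subset $\{\eta\ne0\}$ is a general fibre of $(w_1,w_2)\mapsto w_1-w_2$, hence a smooth curve. So some component of this open subset has closure $\Gamma$ meeting both $\Delta$ and $\mathbf D$. The curve $\Gamma$ lies in an irreducible surface $S\subset T$ dominating $C$. The zero set of $\eta|_S$ is disconnected, so the globally generated bundle $\xi|_S$ is not big.

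The morphism $\mathbb P(E)\to\mathbb P^6$ given by $H^0(E^*)$ therefore maps $S$ to a curve. It embeds each fibre of $\mathbb P(E)$, and the images of distinct fibres meet only in the plane given by $\mathcal O^3$. This plane contains $[w]$. So both projections $\Gamma_1,\Gamma_2\subset M_{f(t)}$ of $\Gamma$ map into it.

A general point of $\Gamma$ is a general pair of points of $M_{f(t)}$. By the trisecant lemma, $\tau(\Gamma_1)\cup\tau(\Gamma_2)$ is a conic. Each $\Gamma_i$ maps birationally, hence isomorphically, onto its image. If the conic is smooth, then $\Gamma_1=\Gamma_2$ and $\Gamma$ misses $\mathbf D$. If it is a pair of lines, then $\eta$ has at most one zero on $\Gamma$. Both are contradictions.

**Step 3: $\mathbf D=\emptyset$.** The tangent spaces $H^0(N(-1))$ of any fibre $M_x$ have dimension at most $n-2$. So a fibre of dimension $n-2$ is smooth and irreducible by Step 1, and Fulton–Hansen applies to it.

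Over the remaining open subset of $X$, the map $\mu$ is flat. Intersect $[M_x\times M_x]$ with the diagonal of $\mathbb P(T_xX)^2$. The degree of the part supported on the open and closed subset $\mathbf D_x$ is independent of $x$ [F, §10.2]. It is zero by Step 2. But it would be positive if $\mathbf D_x\ne\emptyset$, because $T_{\mathbb P^{n-1}}(-1)$ is globally generated [F, Theorem 12.1]. Hence $\tau$ is an embedding.

### 6.2. Chern classes

We compute the class of $\tau(\mathcal U)$, as Dedieu and Höring [DH] do in codimension one, and then apply the self-intersection formula. We use real cohomology and omit pullbacks. Put
$$H=\tfrac{-K_X}{n-1},\quad\delta=H^n,\quad h=c_1(\omega_\pi),\quad H'=H+h,\quad P=H+H',\quad\gamma=HH'.$$
The ample generator of $\operatorname{Pic}X$ is $mH$ for an integer $m\geq1$. We must show that $m=1$.

The classes $P$, $\gamma$ and $h^2=P^2-4\gamma$ come from $\mathcal K$. The rule $h\mapsto-h$ defines an involution $x\mapsto x'$ of $H^*(\mathcal U)$ over $H^*(\mathcal K)$. With $\theta=\pi_*$ we have
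$$x'-x=h\,\theta(x),\qquad x=\theta(Hx)-H'\theta(x).$$

Let $e$ be the degree of a general $\tau(M_x)$. Define $\sigma\in\mathbb Q$ and $v\in H^4(X)$ by
$$\mu_*\theta(H^{n-2})=e,\qquad\mu_*\theta(H^{n-1})=e\sigma H,\qquad\mu_*\theta(H^n)=ev.$$
The pairing $\int_Xx\,\mu_*\theta(y)=\int_{\mathcal K}\theta(x)\theta(y)$ is symmetric. So $vH^{n-2}=\delta$, which means that $v-H^2$ is primitive. The Hodge index inequality on $\mathcal U\times_{\mathcal K}\mathcal U$ gives $\sigma\ge1$.

Since $H'^j=\theta(H^{j+1})-H\theta(H^j)$, we get
$$\textstyle\sum_j\mu_*(H'^j)=e(1-H)(1+\sigma H+v).\tag{6.2}$$
The class $H'$ is the restriction of the tautological class of $\mathbb P(T_X\otimes H^{-1})$, which we also denote by $H'$. Write $[\tau(\mathcal U)]=e(H'^2+\kappa HH'+u)$ with $u\in H^4(X)$. By the definition of Segre classes, the left side of (6.2) equals $e(1+\kappa H+u)/c(T_X\otimes H^{-1})$. Comparing first Chern classes gives $\kappa=\sigma-2$, so
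$$c(T_X\otimes H^{-1})=\frac{1+(\sigma-2)H+u}{(1-H)(1+\sigma H+v)}.\tag{6.3}$$

By Newton's identities,
$$\operatorname{ch}\mathcal N=\exp(H)\big(n+1-\exp(-H)-\exp(-H')-\Phi\big),$$
where $\Phi=2H+g+\frac16q+\cdots$ and
$$g=2(\sigma-1)H^2+u-v,\qquad q=(6\sigma-4)H^3-6Hv+3(\sigma-2)Hg.$$
Grothendieck–Riemann–Roch applied to (6.1) gives $\operatorname{ch}N_\tau=\exp(h+\frac P2)\frac{h/2}{\sinh(h/2)}\theta(\Phi)$. The self-intersection formula $c_2(N_\tau)=\tau^*[\tau(\mathcal U)]$ therefore reads
$$(h+\tfrac P2)^2+(h+\tfrac P2)\theta g+\tfrac12(\theta g)^2-\tfrac16\theta q+\tfrac1{12}h^2=e\big(H'^2+(\sigma-2)\gamma+u\big).\tag{6.4}$$

### 6.3. Intersection numbers

Put $\theta_k=\theta(H^{k+1})$, so that
$$\theta_2=P^2-\gamma,\qquad\theta_3=P^3-2P\gamma,\qquad\theta_4=P^4-3P^2\gamma+\gamma^2.$$
Write $\langle x\rangle=\frac1{\delta e}\int_{\mathcal K}\gamma^{n-5}x$, and write $\approx$ for equality after multiplication by $\gamma^{n-5}$.

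Let $\alpha$ be any nonzero primitive real $(2,2)$-class on $X$. If none exists, ignore the terms that involve it. By the Hodge–Riemann relations we may normalize $\alpha^2H^{n-4}=\delta$. Put
$$\lambda=v\alpha H^{n-4}/\delta,\qquad a=\theta(\alpha),\qquad b=\theta(H\alpha),$$
so that $\alpha=b-H'a$.

The classes $H^6$, $H^2\alpha$ and $\alpha^2-H^4$ are killed by $H^{n-5}$. Applying $\theta$ to them and to their products with $H$ gives
$$P\theta_4\approx\gamma\theta_3,\quad Pb\approx\gamma a,\quad\gamma b\approx0,\quad2ab-Pa^2\approx\theta_3,\quad b^2-\gamma a^2\approx\theta_4.$$
These imply
$$\gamma^2a\approx0,\quad P\gamma a^2\approx-P\theta_4,\quad\theta_3a^2\approx-P^2\theta_3,\quad\gamma a^3\approx b\theta_3-2a\theta_4.$$

We have $\langle\theta_4\,y\rangle=\frac1e\int_{M_x}h^{n-5}y$ for a general fibre $M_x$. Together with (6.2), this gives
$$\langle\theta_4P^2\rangle=1,\quad\langle\theta_4\gamma\rangle=0,\quad\langle\theta_4Pa\rangle=\langle\theta_4b\rangle=\lambda,\quad\langle\gamma^3\rangle=\sigma-1.$$
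The relations $P\theta_4\approx\gamma\theta_3$ and $\gamma^2a\approx0$ now yield
$$\langle\gamma^2P^2\rangle=\sigma,\quad\langle\gamma P^4\rangle=2\sigma+1,\quad\langle P^3\theta_3\rangle=\sigma+2,\quad\langle\gamma P^3a\rangle=\lambda,\quad\langle P^2\theta_3a\rangle=2\lambda.$$
The other relations complete the following table of $\langle\text{row}\cdot\text{column}\rangle$.

| | $a^2$ | $Pa$ | $P^2$ | $\gamma$ | $b$ |
|---|---|---|---|---|---|
| (1) $\gamma^2$ | $0$ | $0$ | $\sigma$ | $\sigma-1$ | $0$ |
| (2) $\gamma P^2$ | $-1$ | $\lambda$ | $2\sigma+1$ | $\sigma$ | $0$ |
| (3) $\gamma Pa$ | $-\lambda$ | $-1$ | $\lambda$ | $0$ | $0$ |
| (4) $\gamma a^2$ | $2\sigma+1$ | $-\lambda$ | $-1$ | $0$ | $0$ |
| (5) $\theta_4$ | $-\sigma-1$ | $\lambda$ | $1$ | $0$ | $\lambda$ |
| (6) $a\theta_3$ | $-2\lambda$ | $-\sigma-2$ | $2\lambda$ | $\lambda$ | $-1$ |

Rows (2) and (3) show that $P$ and $a$ are linearly independent. Hence $\theta$ is injective on the real $(2,2)$-classes of $X$. Rows (1) and (2) show that $P^2$ and $\gamma$ are independent, since $\sigma^2-\sigma-1\ne0$ for rational $\sigma$.

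### 6.4. Solving the equations

Applying $\theta$ to (6.4) and using this injectivity gives
$$eu=(e-2)H^2-2g.$$
Write $g=sH^2+t\alpha$, with $s\in\mathbb Q$ and $\alpha$ as above. The definition of $g$ then gives $v=H^2+\lambda\alpha$ and
$$2e(\sigma-1)=(e+2)s+2,\qquad e\lambda=-(e+2)t.\tag{6.5}$$
Now take the invariant part of (6.4), using $\frac12(u+u')=\theta(Hu)-\frac12P\theta(u)$. Substituting for $u$ and $q$ gives
$$(\theta g)^2-P\theta g+\theta\big((6-\sigma)Hg+2Hv\big)+(6-2e-2\sigma)P^2+(8e-2e\sigma+2\sigma-14)\gamma=0.\tag{6.6}$$

**Case $t=0$.** Then $v=H^2$, and the coefficients of $P^2$ and $\gamma$ in (6.6) vanish. With (6.5), this says
$$s^2+5s+8-2e=\sigma(s+2),\qquad e(s-4)=(s-5)(s+2).$$
Eliminating $e$ and $\sigma$ gives $(s-1)(s-2)(s^2-6s+4)=0$. Since $s$ is rational, $(e,\sigma)$ is $(4,2)$ or $(6,\frac52)$. In both cases $u=0$.

By (6.3), $c(T_X\otimes H^{-1})^{-1}$ is $(1-H)(1+H)^2$ or $(1-H)(1+2H)$, respectively. So the Chern classes of $X$ are the same polynomials in $H$ as for an intersection of two quadrics or for a cubic. Riemann–Roch and $\chi(\mathcal O_X)=1$ give $\delta=4$ or $\delta=3$. Thus $e\sigma/\delta$ is $2$ or $5$.

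By Poincaré duality, the class $H^{n-1}/(m\delta)$ is integral. So is its image under $\mu_*\theta$, which equals $\frac{e\sigma}{m^2\delta}\,(mH)$. Hence $m^2$ divides $2$ or $5$, and $m=1$.

**Case $t\ne0$.** Dividing (6.6) by $t^2$ gives a relation
$$a^2+x_1Pa+(k+1)P^2+x_2\gamma+x_3b=0,\qquad x_1=(2s-1)/t,$$
with real $k,x_2,x_3$. Pairing it with rows (3), (4), (2), (1), (6), (5), in that order, gives
$$x_1=\lambda k,\qquad k(1+\lambda^2)=2\sigma,\qquad x_2=-2k-4,$$
$$\sigma(k+3)=2k+4,\qquad x_3=-\lambda\sigma(2k+3),\qquad\lambda^2(2k+3)=1.$$
So $k>0$ and $k(k+3)=2(2k+3)$. Hence $k=3$, $\sigma=\frac53$ and $\lambda^2=\frac19$. The equation $2s-1=3\lambda t$ and (6.5) now give $e=3$.

The class $\mu_*(h^{n-2})=e\sigma H+eK_X$ is integral, so $5H$ is integral. If $n=5$, then $4H$ is integral too, and $m=1$.

Let $n\ge6$. Since $\langle\theta_4a^2\rangle<0$, the class $a|_{M_x}$ is not a multiple of $h$, so $b_2(M_x)\ge2$. By the Lefschetz theorem, the smooth codimension two cubic $\tau(M_x)$ does not lie in a hyperplane. It is therefore a variety of minimal degree, namely the Segre threefold $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$. By Mok's theorem [Mo], a Fano manifold of Picard number one with this variety of minimal rational tangents at a general point is $\mathrm{Gr}(2,5)$. So $m=1$ here too.

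Thus $X$ has index $n-1$. The rest of the proof of Theorem B(1), given in Section 5, does not use (IHC). ∎
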